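\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dk}{\Delta(K)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\headings}[1]{\vskip .3cm \noindent \textbf{#1} \hskip .3cm}

\begin{document}

\title{A Short Proof for Markovian Persuasion\\ with Stochastic Revelations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lehrer and Shaiderman found the uniform value of a persuasion game in which the
state follows a Markov chain and is made public at random times. This paper
derives their theorem, in full, from a telescoping identity. The identity comes
from the Bellman equation of the game without revelations, and it takes the
place of both the renewal analysis and the Tauberian theorem in the original
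proof. The same computation gives a rate of convergence, as well as their two
theorems on the monotonicity of persuasion values in the discount factor.

\vskip .3cm
\noindent\textbf{Keywords:} Markovian persuasion, Stochastic revelations,
Uniform value, Bellman equation.

\vskip .3cm
\noindent\textbf{JEL Codes:} C61, D82, D83.
\end{abstract}

\section{Introduction}

A sender who reports on a changing state is seldom his audience's only source of
news. Lehrer and Shaiderman \cite{LS} determined what a patient sender can
obtain when the state leaks out from time to time. Their answer is a compact
formula, but its proof is long. The purpose of this paper is to give a short
one.

\textit{Model.} The sender watches a finite Markov chain with transition matrix
$M$ and sends one signal per stage, following a policy announced in advance. His
stage payoff is a function of the receiver's belief about the current state. At
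the end of each stage that state becomes public with probability $x$, the
\emph{revelation rate}.

\textit{Main Results.} Theorem \ref{Thm1} is the main theorem of \cite{LS}. For
$x>0$ and any $M$, the discounted values converge uniformly to an average of the
$(1-x)$-discounted values of the game without revelations, taken at the rows of
$M$. One policy secures this limit from every prior. Theorem \ref{Thm2} contains
the two monotonicity theorems that \cite{LS} proves for the persuasion game. The
contribution here lies in the proofs, which use no result of \cite{LS}.

\textit{Key Heuristics behind Theorem \ref{Thm1}.} Evaluate the
$(1-x)$-discounted value of the game \emph{without} revelations along the
beliefs of the game \emph{with} revelations. The expected stage payoff then
splits into a term that the sender cannot affect, a term that telescopes, and a
non-negative loss that he can make summable.

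\textit{Organization of the paper.} Sections \ref{sec:model} and
\ref{sec:results} contain the model and the statements. Section
\ref{sec:heuristics} compares the argument with the original one. Section
\ref{sec:framework} derives what is needed from the Bellman equation, and
Sections \ref{sec:proof1} and \ref{sec:proof2} prove the two theorems.

\subsection{Related literature}

The closest work is \cite{LS}, which contains the only earlier proof of Theorem
\ref{Thm1} known to me. The formula for the limit, the role of the discount
factor $1-x$, and the idea of restarting after each revelation all come from
there. That paper also notes, in proving its monotonicity results, that
revelations add only an affine term to the recursive formula for the value. It
further treats zero-sum games and a general class of Markov decision processes,
which are not considered here. Shaiderman \cite{Sh} develops the technique of
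\cite{LS} further, with random erasures of the receiver's memory in place of
revelations.

The game without revelations is a dynamic version of the model of Kamenica and
Gentzkow \cite{KG}. Its Bellman equation is standard; see Ely \cite{Ely},
Renault, Solan and Vieille \cite{RSV}, and Lehrer and Shaiderman \cite{MP}. It
is derived again below, since this takes only a few lines.

The method adapts a classical idea of Ross \cite{Ross1,Ross2}; see Feinberg and
Huang \cite{FH} for later developments. If a decision process enters one fixed
state with probability at least $x$ at every step, then its long-run average
problem reduces to a problem with discount factor $1-x$. Ross's hypothesis can
fail in our game, since the belief after a revelation depends on the state
revealed, and the limit value may even depend on the prior. Its place is taken
by the fact that the sender has no influence on the \emph{law} of the revealed
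state.

\subsection{Notations}

For a finite set $A$, $\Delta(A)$ is the set of probability distributions on
$A$, written as row vectors $p=(p^a)_{a\in A}$. Real functions on $A$ are column
vectors, so $pg=\sum_a p^a g(a)$. We use the convention $0^0=1$.

\section{The model}\label{sec:model}

The game $MP(x)$ of \cite{LS} is specified by a set of states
$K=\{1,\dots,k\}$, a finite set of signals $S$ with $|S|\geq k$, a stochastic
matrix $M$ with rows $\m_1,\dots,\m_k\in\dk$, a prior $p\in\dk$, and a rate
$x\in[0,1]$. Stage $n$ produces, in this order, a state $X_n\in K$, a signal
$s_n\in S$, and a trial $Z_n\in\{0,1\}$.

\subsection{Signaling policies}

A \emph{policy} is a sequence $\sigma=(\sigma_n)_{n\ge1}$ of maps
$\sigma_n:(K\times S\times\{0,1\})^{n-1}\times K\to\Delta(S)$. The first state
has law $p$. Conditionally on everything drawn before it,
\begin{itemize}
\item $s_n$ has the law prescribed by $\sigma_n$;
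\item $Z_n$ equals $1$ with probability $x$;
\item $X_{n+1}$ has law $\m_{X_n}$.
\end{itemize}
We write $P$ and $E$ for the resulting probability and expectation, suppressing
$p$, $x$ and $\sigma$. Under every policy, $X_n$ has law $pM^{n-1}$.

\subsection{Posterior beliefs}

After the signal $s_n$ the receiver sees $y_n$, which is $X_n$ if $Z_n=1$ (a
\emph{revelation}) and $\emptyset$ otherwise. She thus enters stage $n$ knowing
$H_n=(s_1,y_1,\dots,s_{n-1},y_{n-1})$. Her beliefs just before and just after
the $n$th signal are
\[
q_n^\ell=P(X_n=\ell\mid H_n),\qquad p_n^\ell=P(X_n=\ell\mid H_n,s_n),
\qquad \ell\in K .
\]
In particular $q_1=p$. Each of these beliefs takes finitely many values, so no
question of measurability arises.

\subsection{The sender's optimization problem}

Let $u(q)$ be the sender's expected stage payoff when the receiver acts on the
belief $q$. For $\delta\in[0,1)$, the payoff of a policy and the value are
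\[
\gamma^x_\delta(p,\sigma)=(1-\delta)\sum_{n\geq1}\delta^{n-1}E\,u(p_n),
\qquad v^x_\delta(p)=\sup_\sigma\gamma^x_\delta(p,\sigma).
\]
The value without revelations is $v_\delta=v^0_\delta$.

In \cite{LS}, $u$ arises from the myopic best reply of a receiver with finitely
many actions. We need only that $u:\dk\to\mathbb{R}$ is bounded. Both theorems
are invariant under increasing affine changes of $u$, so we assume
$0\leq u\leq1$.

\section{The main results}\label{sec:results}

\subsection{The asymptotic and uniform values}

\begin{defn}
The \emph{asymptotic value} of $MP(x)$ is the function
$\lim_{\delta\to1^-}v^x_\delta$, when it exists. Its value at $p$ is the
\emph{uniform value at $p$} if, for each $\varepsilon>0$, some policy guarantees
it from $p$ up to $\varepsilon$ for all $\delta$ close enough to $1$.
\end{defn}

Let $C_1,\dots,C_r$ be the closed communication classes of $M$, and let $T$ be
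the set of the remaining, transient, states. Write $\pi_{C_i}$ for the unique
stationary distribution supported on $C_i$, and $M[j\to C_i]$ for the
probability of ever reaching $C_i$ from $j$. From the prior $p$, the chain ends
up in $C_i$ with probability
\[
c_i(p)=p(C_i)+\sum_{j\in T}p^j\,M[j\to C_i],
\]
and $\sum_i c_i(p)=1$.

\begin{theorem}[Theorem 1 of \cite{LS}]\label{Thm1}
Let $x\in(0,1]$ and put
\[
\V(p,x)=\sum_{i=1}^r c_i(p)\sum_{\ell\in C_i}\pi_{C_i}^\ell\,v_{1-x}(\m_\ell).
\]
Then $v^x_\delta\to\V(\cdot,x)$ uniformly on $\dk$ as $\delta\to1^-$. There is
also a policy $\sigma^*$, depending on neither $p$ nor $\delta$, such that
$\gamma^x_\delta(\cdot,\sigma^*)\to\V(\cdot,x)$ uniformly on $\dk$. Hence
$\V(p,x)$ is the uniform value at every prior $p$.
\end{theorem}

The proof also shows that both errors are $O(1-\delta)$ (Remark
\ref{rem:rate}), and it leads to an exact formula for $v^x_\delta$ (Remark
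\ref{rem:exact}).

\subsection{Monotonicity in the discount factor}

\begin{theorem}\label{Thm2}
Let $\chi_1,\dots,\chi_d\in\dk$, and let $A$ be a $k\times d$ stochastic matrix
with $\m_\ell=\sum_jA_{\ell j}\chi_j$ for all $\ell\in K$. Let $\pi$ be any
stationary distribution of $M$, and put $\lambda=\pi A$. Then
\[
F(\delta)=\sum_{j=1}^d\lambda^j\,v_\delta(\chi_j)
\]
is non-decreasing on $[0,1)$.
\end{theorem}

For irreducible $M$, the choice $\chi_j=\m_j$ and $A=I$ gives Theorem 2 of
\cite{LS}. Theorem 3 of \cite{LS} concerns $k$ affinely independent beliefs
whose convex hull contains the rows of $M$, weighted by the barycentric
coordinates of $\pi$. It is covered as well, because
\begin{equation}\label{eq:bary}
\sum_j\lambda^j\chi_j=\sum_\ell\pi^\ell\m_\ell=\pi .
\end{equation}

\section{The heuristics behind the proof}\label{sec:heuristics}

This section is informal, and the proofs do not rely on it.

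\headings{The original route.}
In \cite{LS} the game is embedded in a decision process with marked copies of
the rows of $M$. The play is cut into blocks at the revelation times, and each
block is solved as a game of random duration. A variance estimate compares a
fixed number of blocks with a fixed number of stages, and the Ergodic Theorem
counts the blocks of each type. The Tauberian theorem of Lehrer and Sorin
\cite{LSo} then leads from Ces\`aro values back to discounted ones.

\headings{One stage instead of one block.}
In the Bellman equation for $v_{1-x}$, the continuation value $v_{1-x}(p_nM)$
has weight $1-x$. In $MP(x)$, this weight is the probability that no revelation
occurs, in which case $p_nM$ is indeed the next belief. So the Bellman equation
already describes one stage of $MP(x)$, except for the term
$x\,v_{1-x}(\m_{X_n})$ contributed by a revelation. The expectation of that term
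is the same under all policies. The discounted payoffs can therefore be summed
directly, with no random times and no Ces\`aro values.

\section{A one-stage framework}\label{sec:framework}

\subsection{The Bellman equation}

An \emph{experiment} is a family $\xi=(\xi^\ell)_{\ell\in K}\in\Delta(S)^K$. At
the belief $q$, it yields the signal $s$ with probability
$\alpha(q,\xi,s)=\sum_\ell q^\ell\xi^\ell(s)$. The resulting posterior
$q(\xi,s)$ has coordinates $q^\ell\xi^\ell(s)/\alpha(q,\xi,s)$; if the
denominator vanishes, set $q(\xi,s)=q$.

Fix $\beta\in[0,1)$. For a function $w:\dk\to[0,1]$, let
\[
J_w(q,\xi)=\sum_{s\in S}\alpha(q,\xi,s)
\Big[(1-\beta)\,u\big(q(\xi,s)\big)+\beta\,w\big(q(\xi,s)M\big)\Big].
\]
The set of all functions $\dk\to[0,1]$ is complete in the supremum distance, and
$w\mapsto\sup_\xi J_w(\cdot,\xi)$ is a $\beta$-contraction of this set into
itself. From now on $w$ is its fixed point:
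\begin{equation}\label{eq:bellman}
w(q)=\sup_{\xi}J_w(q,\xi),\qquad q\in\dk .
\end{equation}
Put $g(\ell)=w(\m_\ell)$ for $\ell\in K$.

\subsection{The loss at one stage}

Given any rate $x\in[0,1]$, prior $p$ and policy $\sigma$, set
\[
a_n=E\,w(q_n),\qquad b_n=E\,w(p_nM),
\]
so that $a_1=w(p)$. Define the \emph{loss} $e_n$ by
\begin{equation}\label{eq:loss}
(1-\beta)\,E\,u(p_n)=a_n-\beta b_n-e_n .
\end{equation}

\begin{lemma}\label{lem:stage}
\leavevmode
\begin{itemize}
\item[\emph{(i)}] Under every policy, $a_{n+1}=(1-x)\,b_n+x\,pM^{n-1}g$ for all
$n$.
\item[\emph{(ii)}] Under every policy, $e_n\geq0$ for all $n$.
\item[\emph{(iii)}] For each $\hat p\in\dk$ and $\varepsilon>0$ there is a
policy $\sigma[\hat p,\varepsilon]$ under which, for all $p$, $x$ and $n$,
\[
e_n\leq\varepsilon2^{-n}+(1-x)^{n-1}\,\mathbf{1}\{p\neq\hat p\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
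(i) Given the first $n$ stages, $X_{n+1}$ has law $\m_{X_n}$. Hence
$q_{n+1}=E(\m_{X_n}\mid H_{n+1})$. Since $Z_n$ is independent of
$(H_n,X_n,s_n)$, this reads
\begin{equation}\label{eq:update}
q_{n+1}=p_nM\ \text{ if }Z_n=0,\qquad q_{n+1}=\m_{X_n}\ \text{ if }Z_n=1 .
\end{equation}
The same independence gives $a_{n+1}=(1-x)b_n+x\,E\,g(X_n)$, and $X_n$ has law
$pM^{n-1}$.

(ii) Let $\xi_n^\ell$ be the law of $s_n$ given $H_n$ and $X_n=\ell$, chosen
arbitrarily when $q_n^\ell=0$. Given $H_n$, the signal $s$ has probability
$\alpha(q_n,\xi_n,s)$, and $p_n=q_n(\xi_n,s_n)$ by Bayes' rule. Therefore
\begin{equation}\label{eq:gap}
e_n=E\big[w(q_n)-J_w(q_n,\xi_n)\big].
\end{equation}
By \eqref{eq:bellman}, the quantity in brackets lies in $[0,1]$.

(iii) For each $n$ and $q$, use \eqref{eq:bellman} to pick an experiment
$\zeta_{n,q}$ with $J_w(q,\zeta_{n,q})\geq w(q)-\varepsilon2^{-n}$. The sender
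acts as if the prior were $\hat p$. He starts with $\hat q_1=\hat p$. At stage
$n$ he takes $\hat\xi_n=\zeta_{n,\hat q_n}$, draws $s_n$ from
$\hat\xi_n^{X_n}$, and sets
\[
\hat q_{n+1}=\hat q_n(\hat\xi_n,s_n)M\ \text{ if }Z_n=0,\qquad
\hat q_{n+1}=\m_{X_n}\ \text{ if }Z_n=1 .
\]
This policy involves neither $p$ nor $x$. As $\hat\xi_n$ is a function of $H_n$,
we may take $\xi_n=\hat\xi_n$ in (ii). By \eqref{eq:update}, almost surely
$\hat q_{n+1}=q_{n+1}$ whenever $\hat q_n=q_n$ or $Z_n=1$. So $\hat q_n\neq q_n$
requires both $p\neq\hat p$ and $Z_1=\dots=Z_{n-1}=0$, and the latter event has
probability $(1-x)^{n-1}$. The bracket in \eqref{eq:gap} is at most
$\varepsilon2^{-n}$ when $\hat q_n=q_n$, and at most $1$ otherwise.
\end{proof}

\begin{lemma}\label{lem:value}
The fixed point $w$ equals $v_\beta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:value}]
Take $x=0$, so that $b_n=a_{n+1}$ by Lemma \ref{lem:stage}(i). Multiplying
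\eqref{eq:loss} by $\beta^{n-1}$ and summing over $n$ gives
\[
\gamma^0_\beta(p,\sigma)=w(p)-\sum_{n\geq1}\beta^{n-1}e_n .
\]
The last sum is non-negative for every $\sigma$, and it is at most $\varepsilon$
for $\sigma[p,\varepsilon]$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{sec:proof1}

For $\delta\in[0,1)$ define the stochastic matrix
\[
R_\delta=(1-\delta)\sum_{n\geq1}\delta^{n-1}M^{n-1}.
\]

\subsection{The telescoping identity}

Fix $x\in(0,1]$ and take $\beta=1-x$. By Lemma \ref{lem:value},
$g(\ell)=v_{1-x}(\m_\ell)$. By Lemma \ref{lem:stage}(i),
$\beta b_n=a_{n+1}-x\,pM^{n-1}g$. Substituting this in \eqref{eq:loss} and
dividing by $x$, we get, for every prior and every policy in $MP(x)$,
\begin{equation}\label{eq:key}
E\,u(p_n)=pM^{n-1}g+\frac{a_n-a_{n+1}}{x}-\frac{e_n}{x}.
\end{equation}
Taking discounted averages,
\[
\gamma^x_\delta(p,\sigma)=pR_\delta g+\frac{1-\delta}{x}
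\Big(\sum_{n\geq1}\delta^{n-1}(a_n-a_{n+1})-\sum_{n\geq1}\delta^{n-1}e_n\Big).
\]
The first sum equals $a_1-(1-\delta)\sum_{n\ge1}\delta^{n-1}a_{n+1}$, so it lies
in $[-1,1]$. The second is non-negative by Lemma \ref{lem:stage}(ii).

Let $\sigma^*=\sigma[\hat p,1]$, where $\hat p$ is the uniform distribution on
$K$. Under $\sigma^*$ the second sum is at most $1+1/x$, by Lemma
\ref{lem:stage}(iii). Since $2+1/x\leq3/x$, for all $p$ and $\delta$ we have
\begin{equation}\label{eq:sandwich}
pR_\delta g-\frac{3(1-\delta)}{x^2}\ \leq\ \gamma^x_\delta(p,\sigma^*)\ \leq\
v^x_\delta(p)\ \leq\ pR_\delta g+\frac{1-\delta}{x}.
\end{equation}

\subsection{The limit}

It remains to recall why $pR_\delta\to\sum_ic_i(p)\pi_{C_i}$, a standard fact on
finite Markov chains. Let $\mu\in\dk$ be a limit point of $pR_\delta$ as
$\delta\to1^-$. From $pR_\delta=(1-\delta)p+\delta\,pR_\delta M$ we get
$\mu=\mu M$. Since $C_i$ is closed, $P(X_n\in C_i)$ increases to $c_i(p)$. Its
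discounted averages $(pR_\delta)(C_i)$ have the same limit, so
$\mu(C_i)=c_i(p)$. These masses add up to $1$, so $\mu(T)=0$ and the restriction
of $\mu$ to each $C_i$ is stationary. Thus $\mu=\sum_ic_i(p)\pi_{C_i}$.

As $\dk$ is compact and the limit point is unique, $pR_\delta\to\mu$. Hence
$pR_\delta g\to\mu g=\V(p,x)$. Both sides are linear in $p$, so convergence at
the $k$ vertices of $\dk$ gives uniform convergence. With \eqref{eq:sandwich},
this proves Theorem \ref{Thm1}. \qed

\begin{remark}\label{rem:rate}
The entries of $R_\delta=(1-\delta)(I-\delta M)^{-1}$ are rational functions of
$\delta$ with finite limits at $1$. They are therefore within $O(1-\delta)$ of
these limits. By \eqref{eq:sandwich}, both errors in Theorem \ref{Thm1} are
$O(1-\delta)$, with a constant depending only on $M$ and $x$.
\end{remark}

\begin{remark}\label{rem:exact}
Given $x\in[0,1]$ and $\delta\in[0,1)$, take instead $\beta=\delta(1-x)$. Then
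\eqref{eq:loss} and Lemma \ref{lem:stage}(i) give
\[
(1-\beta)\,E\,u(p_n)=a_n-\delta a_{n+1}+\delta x\,pM^{n-1}g-e_n .
\]
Multiply by $(1-\delta)\delta^{n-1}$ and sum. The losses are non-negative, and
under $\sigma[p,\varepsilon]$ their total is at most $\varepsilon$. Hence
\[
v^x_\delta(p)=\frac{1-\delta}{1-\beta}\,v_\beta(p)
+\frac{\delta x}{1-\beta}\sum_{\ell\in K}(pR_\delta)^\ell\,v_\beta(\m_\ell).
\]
\end{remark}

\section{Proof of Theorem \ref{Thm2}}\label{sec:proof2}

Fix $0\leq\delta<\beta<1$, and let $w=v_\beta$ as in Section
\ref{sec:framework}.

\subsection{Concavity}

We use Carath\'eodory's Theorem in the following form (Corollary 17.1.5 in
\cite{Rock}, in dimension $k-1$). If $\phi:\dk\to\mathbb{R}$ is bounded and
$|S|\geq k$, then
\[
q\mapsto\sup\Big\{\sum_{s\in S}t^s\phi(\rho_s)\ :\ t\in\Delta(S),\
\rho_s\in\dk,\ \sum_{s\in S}t^s\rho_s=q\Big\}
\]
is the smallest concave function above $\phi$.

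Every experiment gives such a decomposition of $q$. Conversely, every
decomposition comes from an experiment: take
$\xi^\ell(s)=t^s\rho_s^\ell/q^\ell$ when $q^\ell>0$. This is the splitting lemma
of Aumann and Maschler \cite{AM}. With
$\phi(\rho)=(1-\beta)u(\rho)+\beta w(\rho M)$, Eq.\ \eqref{eq:bellman} now shows
that $w$ is concave.

\subsection{Comparing the two discount factors}

Put $h(j)=w(\chi_j)$. For every $q\in\dk$ we have $qM=\sum_j(qA)^j\chi_j$, so
concavity gives $w(qM)\geq qAh$. Take $x=0$ and any prior and policy. Since
$E\,p_n=pM^{n-1}$, we get $a_{n+1}=b_n\geq pM^{n-1}Ah$. By \eqref{eq:loss} and
Lemma \ref{lem:stage}(ii),
\[
(1-\beta)\,E\,u(p_n)\leq a_n-\beta a_{n+1}
\leq a_n-\delta a_{n+1}-(\beta-\delta)\,pM^{n-1}Ah .
\]
Multiply by $(1-\delta)\delta^{n-1}$, sum over $n$, and take the supremum over
policies:
\[
(1-\beta)\,v_\delta(p)\leq(1-\delta)\,v_\beta(p)-(\beta-\delta)\,pR_\delta Ah .
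\]
Now put $p=\chi_j$ and average with the weights $\lambda^j$. By \eqref{eq:bary},
the average of $\chi_jR_\delta Ah$ is $\pi R_\delta Ah=\pi Ah=F(\beta)$.
Therefore
\[
(1-\beta)F(\delta)\leq(1-\delta)F(\beta)-(\beta-\delta)F(\beta)
=(1-\beta)F(\beta),
\]
and so $F(\delta)\leq F(\beta)$. \qed

\end{document}
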